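\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\titleformat{\section}{\centering\bfseries\large}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\qf}{\mathfrak{q}}
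\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Diagonal restrictions of Hecke--Eisenstein series\\ in degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a degree $n\geq 3$ and an even weight $k\geq 2$. We show that the diagonal restrictions of the weight $k$ Hecke--Eisenstein series of the totally real fields of degree $n$ span the modular forms of level one and weight $nk$. Hence Siegel's formulas for $\zeta_F(1-k)$ are the only ones of their kind. When $nk\geq 9$, we prove a spanning theorem for cusp forms of every level, which also allows odd $k$. Both results follow from an asymptotic formula for the restriction, whose second term is a Poincar\'e series attached to a generator of small height.
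\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $n\geq 2$, with ring of integers $\Ocal_F$, different $\df$ and discriminant $D$. We write $\beta_1,\dots,\beta_n$ for the real embeddings of $\beta\in F$, and $e(\tau)=e^{2\pi i\tau}$. For an even integer $k\geq 2$, the Hecke--Eisenstein series of weight $k$ is the Hilbert modular form
\[
E_{F,k}(\tau_1,\dots,\tau_n)=1+\frac{2^n}{\zeta_F(1-k)}\sum_{\nu\in\df^{-1}_+}\sigma_{k-1}(\nu\df)\,e(\nu_1\tau_1+\dots+\nu_n\tau_n).
\]
Here $\df^{-1}_+$ is the set of totally positive elements of $\df^{-1}$, and $\sigma_{k-1}(\bfr)=\sum_{\af\mid\bfr}\Nm(\af)^{k-1}$. Setting all the variables equal gives an elliptic modular form
\[
E^\Delta_{F,k}(\tau)=\frac{1}{s_F(0)}\sum_{m\geq 0}s_F(m)e(m\tau)\in M_{nk}(\SL_2(\Z)),
\]
where
\[
s_F(0)\coloneqq 2^{-n}\zeta_F(1-k),\qquad s_F(m)\coloneqq\sum_{\nu\in\df^{-1}_+,\ \tr(\nu)=m}\sigma_{k-1}(\nu\df)\quad (m\geq 1).
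\]

\subsection{The spanning problem}
When $n$ and $k$ are fixed and $F$ varies, we get infinitely many vectors in one finite-dimensional space. The problem is to decide whether they span it. Yang \cite{Y05} raised this problem for the Eisenstein series of weight one attached to CM extensions. We study it in weight $k\geq 2$.

For $n=2$, the Petersson product of $E^\Delta_{F,k}$ with an eigenform is a sum of integrals over closed geodesics. By the work of Kohnen and Zagier \cite{KZ84}, the problem is then one about central $L$-values. For $n\geq 3$ there is no such formula, because a generator of $F$ has trivial stabilizer in $\PGL_2(\Q)$. Our first result solves the problem in all these degrees.

\begin{thm}\label{thm:one}
Let $n\geq 3$, and let $k\geq 2$ be even. As $F$ runs through the totally real fields of degree $n$, the forms $E^\Delta_{F,k}$ span $M_{nk}(\SL_2(\Z))$. The fields of squarefree discriminant suffice.
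\end{thm}

Siegel \cite{S69} used the modularity of $E^\Delta_{F,k}$ to write $\zeta_F(1-k)$ as a linear combination of finitely many $s_F(m)$ with $m\geq 1$, with coefficients that depend only on $n$ and $k$; see also \cite{Z76}. Theorem \ref{thm:one} says that his method finds every such formula.

\begin{cor}\label{cor:siegel}
Let $n$ and $k$ be as above, and let $c_0,\dots,c_l\in\C$. The relation $\sum_{m}c_ms_F(m)=0$ holds for all totally real fields of degree $n$ if and only if there is a weakly holomorphic modular form of level one and weight $2-nk$ with expansion $\sum_m c_me(-m\tau)+O(e(\tau))$.
\end{cor}

\subsection{Higher level}
Let $k\geq 2$ be any integer, and let $\psi$ be a Dirichlet character modulo $N$, not necessarily primitive, with $\psi(-1)=(-1)^k$. The character $\psi\circ\Nm$ defines an Eisenstein series $E_{F,k,\psi}$ of level $N$; see Section \ref{sec:eis}. For $x\in\Ocal_F$ we consider the restriction
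\begin{equation}\label{eq:EFx}
E_{F,x}(\tau)\coloneqq N^{-nk}E_{F,k,\psi}\Bigl(\frac{\tau+x_1}{N},\dots,\frac{\tau+x_n}{N}\Bigr).
\end{equation}
For $N=1$ this is $E^\Delta_{F,k}$. Let $\Gamma^*(N)$ be the group of matrices $\gamma\in\SL_2(\Z)$ that are congruent modulo $N$ to a scalar $u_\gamma$. Then $E_{F,x}$ is a modular form of weight $nk$ for $\Gamma^*(N)$, with character $\gamma\mapsto\psi(u_\gamma)^n$. We write $S_{nk}(\Gamma^*(N),\psi^n)$ for the corresponding space of cusp forms.

\begin{thm}\label{thm:level}
Let $n\geq 3$ and $k\geq 2$, with $nk\geq 9$. For every $N$ and $\psi$ as above, we have
\[
S_{nk}(\Gamma^*(N),\psi^n)\subseteq\operatorname{span}_\C\bigl\{E_{F,x}\ \big\vert\ F\textrm{ totally real of degree }n,\ x\in\Ocal_F\bigr\}.
\]
The fields of squarefree discriminant suffice.
\end{thm}

The space on the left contains $S_{nk}(\Gamma_0(N),\psi^n)$. It is all of $S_{nk}(\Gamma(N))$ when $N$ is a power of an odd prime. If $n$ is odd and $\psi$ is allowed to vary, these spaces add up to $S_{nk}(\Gamma(N))$ for every $N$.

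\begin{rmk}
The condition $nk\geq 9$ excludes only the pairs $(n,k)=(3,2)$ and $(4,2)$, which we do not treat for $N>1$. The method does not reach $k=1$, so we make no claim about Yang's conjecture itself.
\end{rmk}

\subsection{An asymptotic formula}
The fields that we use are defined by binary forms. Fix a compact set $\Omega$ of points of $\R^n$ with pairwise distinct coordinates.

\begin{mydef}\label{def:adm}
A form $Q=H\prod_{j=1}^n(X+\theta_jY)\in\Z[X,Y]$ with $H>0$ is \emph{admissible} if it is irreducible over $\Q$, its discriminant is squarefree, and $(\theta_1,\dots,\theta_n)\in\Omega$.
\end{mydef}

The $\theta_j$ are then the embeddings of a generator $\theta$ of a totally real field $F$ with $D\asymp H^{2n-2}$. Let $\Gcal$ be the set of integral matrices $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ with $\det g\neq 0$ and $\gcd(a,b,c,d)=1$. We put $Q\circ g\coloneqq Q(aX+bY,cX+dY)$ and write $\ct(g)$ for the content of this form.

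\begin{thm}\label{thm:asym}
Let $n\geq 3$, and let $k\geq 2$ be even with $nk\geq 9$. For every admissible form $Q$, we have
\[
E^\Delta_{F,k}(\tau)=E_{nk}(\tau)+\frac12\sum_{g\in\Gcal}\frac{\ct(g)^k}{Q(a\tau+b,c\tau+d)^k}+O\bigl(H^{-k-1/40}\bigr)
\]
locally uniformly in $\tau$, where $E_{nk}$ is the elliptic Eisenstein series with constant term $1$. The sum over $\Gcal$ is $O(H^{-k})$.
\end{thm}

So the restrictions converge to $E_{nk}$, and cusp forms appear only in the second term. If the small primes are inert in $F$, then $H^k$ times this term is close to a Poincar\'e series that depends only on $(\theta_1,\dots,\theta_n)$. We show that these Poincar\'e series span the cusp forms. Since a finite-dimensional space is closed, Theorem \ref{thm:one} follows. We also get the exact order of the Petersson products.

\begin{cor}\label{cor:size}
Let $n$ and $k$ be as in Theorem \ref{thm:asym}, and let $f\in S_{nk}(\SL_2(\Z))$ be nonzero. Order the integral binary forms of degree $n$ by the largest absolute value of a coefficient. Then a positive proportion of them define a totally real field $F$ with
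\[
\bigl\vert\langle f,E^\Delta_{F,k}\rangle\bigr\vert\asymp_f D^{-k/(2n-2)}.
\]
\end{cor}

\subsection{Elements of small height}
The series $E^\Delta_{F,k}$ is a sum over $\beta\in\PP^1(F)$. The term of $\beta$ has size $M(\beta)^{-k}$, where $M$ is the multiplicative Weil height relative to $F$. The two main terms of Theorem \ref{thm:asym} come from $\PP^1(\Q)$ and from the $\PGL_2(\Q)$-orbit of $\theta$, and we have $M(\theta)\asymp H$. A gap separates $\theta$ from all the remaining elements.

\begin{thm}\label{thm:gap}
Let $Q$ be admissible. If $\beta\in F$ is neither rational nor in the $\PGL_2(\Q)$-orbit of $\theta$, then $M(\beta)\gg_{n,\Omega}H^2$.
\end{thm}

For $n\geq 4$, the example $\beta=\theta^2$ shows that the exponent is optimal.

\subsection{Relation to other works}
In degree two and weight one, Li \cite{L17} determined the span of a family of Yang's series in terms of central $L$-values, and Keaton--Pitale \cite{KP19} computed the Petersson products adelically. In any degree, Bergeron--Charollois--Garc\'ia \cite{BCG20} and Branchereau \cite{B24} obtain restrictions of weight one series as periods of a cohomology class of $\SL_n$ over compact tori.

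The closest work is that of Bogo and Li \cite{BL22}, who study restrictions of theta series over a fixed field. They split $E^\Delta_{F,k}$ along the $\SL_2(\Z)$-orbits on $\PP^1(F)$ and unfold its Petersson product with a cusp form. We use the same description of the series. For cubic fields and $k\geq 4$, they prove the upper bound $O(D^{-k/4})$ for this product, by counting orders. Corollary \ref{cor:size} shows that their exponent is optimal. They also observe numerically that $E^\Delta_{F,k}$ is close to $E_{nk}$ for quartic fields. To our knowledge, a spanning theorem in all weights was not known for any $n\geq 3$.

The bound $M(\beta)\gg D^{1/(2n-2)}$ for a generator $\beta$ is due to Silverman \cite{S84}. Multiplying subspaces of $F$ to compare the successive minima of ideals is a known technique; see Vemulapalli \cite{V22}, and Fr\k{a}czyk--Harcos--Maga \cite{FHM22} for related counts in boxes. Statistical results on the smallest form defining a field can be found in \cite{BSW25,A26}. Our supply of admissible forms comes from the theorem of Bhargava--Shankar--Wang \cite{BSW25} on squarefree discriminants.

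\section{Preliminaries on Eisenstein series and binary forms}

Unless stated otherwise, we assume from now on that
\[
n\geq 3,\qquad k\geq 2,\qquad \kappa\coloneqq nk\geq 9.
\]
In all estimates, $\tau$ lies in a fixed compact subset $K$ of the upper half-plane $\HH$. Implied constants may depend on $n,k,N,\Omega,K$ and on an arbitrarily small $\eps>0$, but not on the field. We write $y=\im(\tau)$, and $d\mu$ for the hyperbolic measure. We set $\delta_N=1$ if $N=1$ and $\delta_N=0$ otherwise, so that $\psi(0)=\delta_N$.

\subsection{Denominators and heights}
The denominator of $\beta\in F$ is the integral ideal $\qf_\beta\coloneqq(1,\beta)^{-1}$. Let $q_\beta$ be its norm, and put
\[
P_\beta(X,Y)\coloneqq q_\beta\prod_{j=1}^n(X+\beta_jY),\qquad M(\beta)\coloneqq q_\beta\prod_{j=1}^n\max(1,\vert\beta_j\vert).
\]
By Gauss's lemma, $P_\beta$ is a primitive integral form. For $\tau\in K$ we have
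\begin{equation}\label{eq:PM}
\vert P_\beta(\tau,1)\vert\asymp M(\beta).
\end{equation}
For a reduced fraction $r/s$ with $s>0$, we have $P_{r/s}=(sX+rY)^n$ and $M(r/s)=\max(\vert r\vert,s)^n$.

We will use the divisor bound in two forms, both uniform in $F$. There are $O(m^\eps)$ integral ideals of norm $m$, and each of them has $O(m^\eps)$ divisors.

\subsection{Hecke--Eisenstein series}\label{sec:eis}
For a nonzero integral ideal $\af$, Poisson summation gives the Lipschitz formula
\begin{equation}\label{eq:lip}
S_\af\coloneqq\sum_{\beta\in\af^{-1}}\prod_{j=1}^n(\tau_j+\beta_j)^{-k}
=\frac{(-2\pi i)^{\kappa}}{(k-1)!^n}\,\frac{\Nm(\af)}{\sqrt D}\sum_{\nu\in(\af\df^{-1})_+}\Nm(\nu)^{k-1}e\Bigl(\sum_j\nu_j\tau_j\Bigr).
\end{equation}
Both sums converge absolutely on $\HH^n$. Let $L\coloneqq\sum_\af\psi(\Nm\af)\Nm(\af)^{-k}$. The Euler product shows that $\zeta(2)^{-n}\leq\vert L\vert\leq\zeta(2)^n$. We define
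\begin{equation}\label{eq:def}
E_{F,k,\psi}\coloneqq\delta_N+\frac1L\sum_\af\frac{\psi(\Nm\af)}{\Nm(\af)^k}S_\af.
\end{equation}
By \eqref{eq:lip}, the sum over $\af$ converges absolutely, and the $\nu$-th Fourier coefficient is a constant times $\sum_{\af\mid\nu\df}\psi(\Nm\af)\Nm(\nu\df\af^{-1})^{k-1}$. For $N=1$, the functional equation of $\zeta_F$ identifies \eqref{eq:def} with $E_{F,k}$.

It is classical \cite{H24,K28} that $E_{F,k,\psi}$ is a Hilbert modular form of parallel weight $k$, with
\begin{equation}\label{eq:mod}
E_{F,k,\psi}\big\vert\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}=\psi(\Nm d)\,E_{F,k,\psi}
\qquad\textrm{for }\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Ocal_F),\ c\in N\Ocal_F.
\end{equation}
We recall the reason. For $k\geq 3$, the series \eqref{eq:def} can be rearranged as
\[
\sum_{(\alpha:\beta)\in\PP^1(F)}\psi\Bigl(\frac{\Nm\alpha}{\Nm\bfr}\Bigr)\Bigl(\frac{1}{\Nm\bfr}\prod_j(\alpha_j\tau_j+\beta_j)\Bigr)^{-k},\qquad\bfr=(\alpha,\beta).
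\]
Then \eqref{eq:mod} follows on choosing representatives for which $\bfr$ is integral and prime to $N$. For $k=2$, one inserts the $(-2s)$-th power of the absolute value of the last bracket and continues to $s=0$. The only possible nonholomorphic term is the zero frequency in the Poisson formula. It is a product of $n$ integrals that vanish at $s=0$ and of a quotient of $L$-functions with at most a simple pole, so it vanishes.

For $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\GL_2(\R)^+$ and a function $f$ on $\HH$, we write $f\vert g=(\det g)^{\kappa/2}(c\tau+d)^{-\kappa}f(g\tau)$.

\begin{lem}\label{lem:mod}
The function $E_{F,x}$ of \eqref{eq:EFx} is a holomorphic modular form of weight $\kappa$, and $E_{F,x}\vert\gamma=\psi(u_\gamma)^nE_{F,x}$ for $\gamma\in\Gamma^*(N)$.
\end{lem}

\begin{proof}
For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma^*(N)$, we have
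\[
\begin{pmatrix}1&x\\0&N\end{pmatrix}\gamma\begin{pmatrix}1&x\\0&N\end{pmatrix}^{-1}
=\begin{pmatrix}a+cx&(b+(d-a)x-cx^2)/N\\Nc&d-cx\end{pmatrix}.
\]
This matrix lies in $\SL_2(\Ocal_F)$, and $d-cx\equiv u_\gamma$ modulo $N$. Now apply \eqref{eq:mod}. The restriction of a Hilbert modular form is holomorphic at every cusp.
\end{proof}

We write $\beta\equiv x$ if $(\beta-x)/N$ is integral at all the primes dividing $N$. For $N=1$ this condition is empty. If $\af$ is prime to $N$, then $x+N\af^{-1}$ is the set of $\beta\in\af^{-1}$ with $\beta\equiv x$. Hence
\begin{equation}\label{eq:iter}
E_{F,x}(\tau)=\delta_N+\frac1L\sum_\af\frac{\psi(\Nm\af)}{\Nm(\af)^k}\sum_{\beta\in\af^{-1},\ \beta\equiv x}\ \prod_j(\tau+\beta_j)^{-k}.
\end{equation}

\begin{lem}\label{lem:tail}
For $T\geq 1$, the ideals with $\Nm(\af)>T$ contribute $O(T^{1-k}D^\eps)$ to \eqref{eq:iter}.
\end{lem}

\begin{proof}
By \eqref{eq:lip} and the divisor bound, their contribution is
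\[
\ll\frac{T^{1-k}D^\eps}{\sqrt D}\sum_{\nu\in\df^{-1}_+}\Nm(\nu)^{k-1+\eps}e^{-2\pi y\tr(\nu)/N}.
\]
The lattice $\df^{-1}\subset\R^n$ is dual to $\Ocal_F$, whose nonzero vectors have length at least $1$. By Mahler's transference theorem \cite[Chapter VIII]{C59}, all the successive minima of $\df^{-1}$ are $O(1)$. So it has a fundamental domain of bounded diameter and of volume $D^{-1/2}$. Every unit cube therefore contains $O(\sqrt D)$ of its points, and the last sum is $O(\sqrt D)$.
\end{proof}

\subsection{Admissible forms}
Let $Q$ be admissible. It is primitive, because its discriminant is squarefree. Hence $Q=P_\theta$. By Birch--Merriman \cite{BM72}, the field $F$ contains an order of discriminant $\disc(Q)$, and this order has to be maximal. We conclude that
\begin{equation}\label{eq:D}
\Nm\bigl((1,\theta)\bigr)=H^{-1},\qquad D=H^{2n-2}\prod_{i<j}(\theta_i-\theta_j)^2\asymp H^{2n-2}.
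\end{equation}
Only finitely many admissible forms have $H$ below a given bound.

Order the integral binary forms of degree $n$ as in Corollary \ref{cor:size}. Let $\alpha_p$ be the density of those with $p^2\nmid\disc(Q)$.

\begin{thm}[{\cite[Theorem 1]{BSW25}}]\label{thm:bsw}
The forms of squarefree discriminant have density $\prod_p\alpha_p$, and this product is positive.
\end{thm}

\begin{lem}\label{lem:exist}
Let $U$ be a nonempty open subset of $\R^n$ contained in $\Omega$, and let $z\geq 2$. The admissible forms with $(\theta_1,\dots,\theta_n)\in U$ that are irreducible modulo every prime $p\leq z$ have positive lower density.
\end{lem}

\begin{proof}
The real forms $H\prod_j(X+t_jY)$ with $H>0$ and $t\in U$ fill an open cone. For $Z>z$, consider the integral forms in this cone that are irreducible modulo every $p\leq z$ and satisfy $p^2\nmid\disc(Q)$ for $z<p\leq Z$. Their lower density is at least $c\prod_p\alpha_p$, with $c>0$ independent of $Z$. They are irreducible over $\Q$, since they are irreducible modulo $2$. An irreducible form over $\mathbb F_p$ is separable, so they satisfy $p^2\nmid\disc(Q)$ for all $p\leq Z$.

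By Theorem \ref{thm:bsw}, those among them whose discriminant is not squarefree have upper density at most $\prod_{p\leq Z}\alpha_p-\prod_p\alpha_p$. This tends to $0$ as $Z\to\infty$.
\end{proof}

\section{Elements of small height}

In this section and the next, $Q$ is admissible and $F=\Q(\theta)$. For $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\GL_2(\Q)$ we put
\[
\theta g\coloneqq\frac{b+d\theta}{a+c\theta}.
\]

\begin{mydef}
An element of $F$ is \emph{generic} if it is neither rational nor of the form $\theta g$.
\end{mydef}

If $\beta$ is generic, then $1,\theta,\beta,\theta\beta$ are linearly independent over $\Q$. Indeed, a nontrivial relation has the form $b+d\theta=\beta(a+c\theta)$ with $(a,c)\neq(0,0)$. It gives $\beta=\theta g$ if $ad\neq bc$, and $\beta\in\Q$ otherwise. In particular, there are no generic elements when $n=3$.

\subsection{Successive minima of ideals}
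Let $\bfr$ be a fractional ideal and let $r_1,\dots,r_n>0$. We embed $F$ in $\R^n$ by $\alpha\mapsto(\alpha_j/r_j)_j$. Let $\lambda_1\leq\dots\leq\lambda_n$ be the successive minima of $\bfr$ for the sup norm. We call
\[
\{\alpha\in\bfr\ \vert\ \vert\alpha_j\vert\leq r_j\textrm{ for all }j\}
\]
a \emph{box}, and $V\coloneqq r_1\cdots r_n/\Nm(\bfr)$ its \emph{size}.

\begin{lem}\label{lem:minima}
For $1\leq j\leq n$, we have
\begin{equation}\label{eq:minima}
\lambda_1\cdots\lambda_j\cdot\lambda_j^{n-j}\,V\gg H^{j-1}.
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item If the box contains $j$ linearly independent elements, then $V\gg H^{j-1}$.
\item The box has $O(B(V))$ elements, where $B(V)\coloneqq\prod_{i=0}^{n-1}\bigl(1+(V/H^i)^{1/n}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose independent $v_1,\dots,v_j\in\bfr$ of sup norms $\lambda_1,\dots,\lambda_j$, and let $W$ be their span over $\Q$. Since $\theta$ generates $F$, the only nonzero subspace stable under $\theta$ is $F$. So the dimension of $W+\theta W+\dots+\theta^iW$ increases strictly with $i$ until it reaches $n$. We can therefore complete $v_1,\dots,v_j$ to a basis of $F$ with $n-j$ elements $\theta^iv_l$, where $i\leq n-j$ and $l\leq j$. These elements have sup norm $O(\lambda_j)$, because $\Omega$ is bounded.

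The whole basis lies in the ideal $\bfr(1,\theta)^{n-j}$. By \eqref{eq:D}, the determinant of its matrix of real embeddings has absolute value at least
\[
\Nm(\bfr)H^{j-n}\sqrt D\gg\Nm(\bfr)H^{j-1}.
\]
By Hadamard's inequality, it is also $O(r_1\cdots r_n\,\lambda_1\cdots\lambda_j\,\lambda_j^{n-j})$. This proves \eqref{eq:minima}.

In case 1 we have $\lambda_j\leq 1$, which gives the claim. In general, \eqref{eq:minima} implies $\lambda_j^{-1}\ll(V/H^{j-1})^{1/n}$. Claim 2 follows from the standard bound $O(\prod_j(1+\lambda_j^{-1}))$ for the number of lattice points in the unit ball.
\end{proof}

\subsection{The gap}
Let $C\geq 1$ bound the absolute values of the coordinates on $\Omega$. For $\beta\in F$ and $m\in\{1,2\}$, we take
\begin{equation}\label{eq:box}
\bfr=(1,\beta)(1,\theta)^m,\qquad r_j=C^m\max(1,\vert\beta_j\vert).
\end{equation}
This box has size $C^{mn}M(\beta)H^m$. It contains $\theta^i$ and $\theta^i\beta$ for $0\leq i\leq m$.

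\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\beta$ is generic, the box \eqref{eq:box} with $m=1$ contains four independent elements. Lemma \ref{lem:minima} gives $M(\beta)H\gg H^3$.
\end{proof}

In weight two we also need to know that few elements lie just above the gap.

\begin{prop}\label{prop:count}
Let $n\geq 5$ and $H^2\leq X\leq H^{5/2}$. There are $O\bigl((X/H^2)^6\bigr)$ generic elements with $M(\beta)\leq X$.
\end{prop}

\begin{proof}
By Northcott's theorem, we may assume that $H$ is large. Let $\beta$ be such an element, and take the box \eqref{eq:box} with $m=2$. Its size is $V\ll XH^2\leq H^{9/2}$. Let $W'$ be the span of the six elements $\theta^i,\theta^i\beta$ with $0\leq i\leq 2$.

We have $\dim W'\leq 5$. This is clear for $n=5$, and for $n\geq 6$ the contrary would give $V\gg H^5$. On the other hand, $W'=W+\theta W$, where $W=\langle1,\theta,\beta,\theta\beta\rangle$ has dimension $4<n$. Hence $\dim W'=5$ and $\lambda_5\leq 1$.

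The lattice $\Lambda=\bfr\cap W'$ has rank $5$, and its successive minima are at least $\lambda_1,\dots,\lambda_5$. By Minkowski's second theorem and \eqref{eq:minima}, its covolume is
\[
\gg\lambda_1\cdots\lambda_5\geq\lambda_1\cdots\lambda_5\cdot\lambda_5^{n-5}\gg H^4/V\gg H^2/X.
\]
Write the six elements in a basis of $\Lambda$. This gives an integral $5\times6$ matrix of rank $5$. Up to sign, each maximal minor is the volume spanned by five vectors of bounded length, divided by the covolume of $\Lambda$. So these minors are $O(X/H^2)$. By Cramer's rule they provide a nontrivial relation
\[
A_1(\theta)=\beta A_2(\theta),
\]
where $A_1$ and $A_2$ are polynomials of degree at most $2$ whose coefficients are integers of size $O(X/H^2)$. We have $A_2(\theta)\neq 0$, since otherwise $A_1=A_2=0$. Thus the six coefficients determine $\beta$.
\end{proof}

\subsection{The sum over generic elements}
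From now on we set
\[
T\coloneqq H^{2+1/30}.
\]

\begin{prop}\label{prop:generic}
We have
\[
\sum_{\beta\textrm{ generic},\ q_\beta\leq T}M(\beta)^{-k}\ll H^{-k-1/40}.
\]
\end{prop}

\begin{proof}
We may assume that $n\geq 4$. Let $R(X)$ be the number of generic $\beta$ with $q_\beta\leq T$ and $M(\beta)\leq X$. By Theorem \ref{thm:gap}, the sum is $O(\sum_XR(X)X^{-k})$, where $X$ runs through the numbers $2^iH^2$ with $i\geq 0$.

There are $O(T^{1+\eps})$ possibilities for $\qf_\beta$. Round each $\max(1,\vert\beta_j\vert)$ up to a power of two $r_j$. There are $O(X^\eps)$ possibilities for $(r_1,\dots,r_n)$, and $\beta$ lies in the corresponding box of $\qf_\beta^{-1}$, of size at most $2^nX$. By Lemma \ref{lem:minima},
\[
R(X)\ll TX^\eps B(X).
\]
The function $B(X)/X$ is decreasing, and $B(X_0)\asymp(X_0/H)^{3/n}$ for $H^2\leq X_0\leq H^3$. Since $k\geq 2$, for such an $X_0$ we get
\begin{equation}\label{eq:large}
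\sum_{X\geq X_0}R(X)X^{-k}\ll TH^\eps X_0^{-k}(X_0/H)^{3/n}.
\end{equation}

Suppose that $k\geq 3$, and take $X_0=H^2$. The exponent of $H$ in \eqref{eq:large} is at most
\[
2+\tfrac1{30}-2k+\tfrac34+\eps\leq-k-\tfrac{13}{60}+\eps.
\]

Suppose that $k=2$, so that $n\geq 5$, and take $X_0=H^{2.48}$. The exponent in \eqref{eq:large} is at most
\[
2+\tfrac1{30}-4.96+0.888+\eps<-2.03.
\]
By Proposition \ref{prop:count}, the terms with $X<X_0$ contribute $O(X_0^4H^{-12})=O(H^{-2.08})$.
\end{proof}

\section{Asymptotics of the diagonal restriction}

\subsection{The orbit of $\theta$}
Since $1,\theta,\theta^2$ are independent, the stabilizer of $\theta$ in $\PGL_2(\Q)$ is trivial. So each element of the orbit is $\theta g$ for exactly two matrices $\pm g\in\Gcal$. We have
\begin{equation}\label{eq:Qg}
Q\circ g=H\prod_j\bigl((a+c\theta_j)X+(b+d\theta_j)Y\bigr)=\pm\ct(g)P_{\theta g}.
\end{equation}
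In the next two lemmas, $s$ is either $k$ or $k-\frac14$. Our assumptions say that $k\geq 3$ and $n\geq 3$, or that $k=2$ and $n\geq 5$. In both cases
\begin{equation}\label{eq:s}
\frac{ns}2>4,\qquad\frac{ns}2-s\geq\frac{11}8.
\end{equation}
For $t\in\R^n$, we put $Q_t\coloneqq\prod_j(X+t_jY)$.

\begin{lem}\label{lem:kernel}
The function $\phi(w)\coloneqq\sup_{t\in\Omega}\im(w)^{ns/2}\vert Q_t(w,1)\vert^{-s}$ is integrable on $\HH$ for $d\mu$. For $g\in\GL_2(\R)$, we have
\[
\sum_{\gamma\in\GL_2(\Z)}\ \sup_{t\in\Omega,\ \tau\in K}\vert(Q_t\circ g\gamma)(\tau,1)\vert^{-s}\ll\vert\det g\vert^{-ns/2}.
\]
\end{lem}

\begin{proof}
Among the numbers $\vert w+t_j\vert$, the smallest is at least $\im(w)$. The others are $\gg1+\vert w\vert$, because the $t_j$ are bounded and separated. Hence
\[
\phi(w)\ll\im(w)^{ns/2-s}(1+\vert w\vert)^{-(n-1)s},
\]
which is integrable by \eqref{eq:s}.

Each function $\im(w)/\vert w+t_j\vert^2$ is the imaginary part of a M\"obius transform of $w$. So it changes by a factor at most $e^\rho$ over a hyperbolic distance $\rho$. It follows that $\phi$ changes by a bounded factor on sets of bounded diameter.

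Multiplying a matrix on the right by $\begin{psmallmatrix}-1&0\\0&1\end{psmallmatrix}$ has the same effect on the absolute value as replacing $\tau$ by $-\bar\tau$. We may thus assume that $m\coloneqq\det g$ is positive, and sum over $\gamma\in\SL_2(\Z)$ only. Then
\[
\vert(Q_t\circ g\gamma)(\tau,1)\vert^{-s}\leq(my)^{-ns/2}\phi(g\gamma\tau)\ll m^{-ns/2}\int_{g\gamma\mathbb B}\phi\,d\mu,
\]
where $\mathbb B$ is the hyperbolic ball of radius $1$ around $i$. The balls $g\gamma\mathbb B$ overlap with bounded multiplicity, independently of $g$. Summing over $\gamma$ gives the claim.
\end{proof}

\begin{lem}\label{lem:orbit}
We have
\[
\sum_{g\in\Gcal}\ct(g)^s\vert(Q\circ g)(\tau,1)\vert^{-s}\ll H^{-s}.
\]
If $Q$ is irreducible modulo every prime $p\leq z$, the terms with $\ct(g)>1$ contribute $O(H^{-s}z^{-3/8})$.
\end{lem}

\begin{proof}
The map $g\mapsto\Lambda=g\Z^2$ identifies $\Gcal/\GL_2(\Z)$ with the set of sublattices of $\Z^2$ with finite cyclic quotient. The $p$-part of $\ct(g)$ depends only on $\Lambda\otimes\Z_p$, and it is $1$ if $p\nmid\det g$. By Lemma \ref{lem:kernel}, the sum is bounded by a constant times
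\[
H^{-s}\sum_\Lambda\ct(\Lambda)^s[\Z^2:\Lambda]^{-ns/2}=H^{-s}\prod_p(1+e_p),
\]
where $e_p$ is the contribution of the lattices of index $p^j$ with $j\geq 1$.

Such a lattice is $\Z v+p^j\Z^2$ for a primitive vector $v$, whose class in $\PP^1(\Z/p^j\Z)$ is unique. Complete $v$ to a basis $v,v'$ of $\Z^2$, and write $Q(Xv+Yv')=\sum_ia_iX^{n-i}Y^i$. The content is
\[
\ct(\Lambda)=\gcd(a_0,p^ja_1,p^{2j}a_2,\dots,p^{nj}a_n)\eqqcolon p^l.
\]
As a polynomial in the $a_i$, the discriminant lies in the ideal $(a_0,a_1^2)$. Since $\disc(Q)$ is squarefree, $p^2\mid a_0$ forces $p\nmid a_1$. It follows that $l\leq j$.

If $l\geq 1$, then $v$ is a zero of $Q$ in $\PP^1(\Z/p^l\Z)$. If $l\geq 2$, this zero is simple modulo $p$. By Hensel's lemma there are at most $n$ possibilities for it in either case, and hence at most $np^{j-l}$ possibilities for $\Lambda$. With \eqref{eq:s}, we obtain
\[
e_p\leq\sum_{j\geq 1}2p^{j-jns/2}+n\sum_{1\leq l\leq j}p^{j-l+ls-jns/2}\ll p^{1-ns/2}+p^{s-ns/2}\ll p^{-11/8}.
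\]
So the product is bounded.

Finally, suppose that $Q$ is irreducible modulo every $p\leq z$. Every prime dividing $\ct(\Lambda)$ then exceeds $z$, and it divides the index of $\Lambda$. These lattices contribute at most $(\sum_{p>z}e_p)\prod_p(1+e_p)\ll z^{-3/8}$.
\end{proof}

\subsection{The asymptotic formula}
We now prove Theorem \ref{thm:asym} in every level.

\begin{thm}\label{thm:main}
For every admissible form and every $x\in\Ocal_F$, we have
\[
E_{F,x}(\tau)=\delta_N+\sum_{\beta\in\Q,\ \beta\equiv x}\frac{\psi(q_\beta)}{P_\beta(\tau,1)^k}
+\frac12\sum_{g\in\Gcal,\ \theta g\equiv x}\frac{\psi(q_{\theta g})}{P_{\theta g}(\tau,1)^k}+O\bigl(H^{-k-1/40}\bigr).
\]
\end{thm}

\begin{proof}
Since $k\geq 2$, we have $T^{1-k}\leq H^{-k-1/30}$. By Lemma \ref{lem:tail} and \eqref{eq:D}, we may restrict \eqref{eq:iter} to the ideals with $\Nm(\af)\leq T$. The double sum then converges absolutely, also for $k=2$. The condition $\beta\in\af^{-1}$ means that $\af=\qf_\beta\cf$ with $\cf$ integral. So the truncated series equals
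\[
\delta_N+\sum_{\beta\equiv x}\frac{\psi(q_\beta)}{P_\beta(\tau,1)^k}\,\ell(T/q_\beta),\qquad
\ell(Y)\coloneqq\frac1L\sum_{\Nm(\cf)\leq Y}\frac{\psi(\Nm\cf)}{\Nm(\cf)^k}.
\]
The function $\ell$ is bounded and vanishes for $Y<1$. By \eqref{eq:PM} and Proposition \ref{prop:generic}, the generic elements contribute $O(H^{-k-1/40})$.

It remains to replace $\ell$ by $1$ in the other terms. For fixed $0<\eta<k-1$, the divisor bound gives $\ell(Y)=1+O(Y^{-\eta})$ for all $Y>0$. Since $q_\beta\leq M(\beta)$, the replacement changes the term of $\beta$ by $O(T^{-\eta}M(\beta)^{\eta-k})$.

For rational $\beta$ we take $\eta=k-1-\eps$. The series $\sum_{\beta\in\Q}M(\beta)^{-1}$ converges because $n\geq 3$, so the total change is $O(T^{1-k+\eps})$. On the orbit of $\theta$ we take $\eta=\frac14$. By \eqref{eq:PM}, \eqref{eq:Qg} and Lemma \ref{lem:orbit} with $s=k-\frac14$, the total change is $O(T^{-1/4}H^{1/4-k})=O(H^{-k-1/4})$.
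\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Take $N=1$ in Theorem \ref{thm:main}. The first two terms add up to $E_\kappa$. The third is the stated sum by \eqref{eq:Qg}, and it is $O(H^{-k})$ by Lemma \ref{lem:orbit}.
\end{proof}

\begin{rmk}
For $k=1$, the factor $T^{1-k}$ in Lemma \ref{lem:tail} does not decay. One would have to control the ideals of norm up to about $\sqrt D$, and estimates in absolute value are not enough for this.
\end{rmk}

\section{Span of the diagonal restrictions}

\subsection{Poincar\'e series of real binary forms}
Let $\Gcal_N$ be the set of $g\in\Gcal$ that are congruent modulo $N$ to a scalar $u_g$. This scalar is a unit modulo $N$, since the entries of $g$ are coprime. For $t\in\R^n$ with distinct coordinates, we define
\[
\Pcal_t(\tau)\coloneqq\frac12\sum_{g\in\Gcal_N}\frac{\psi(u_g)^n}{(Q_t\circ g)(\tau,1)^k}.
\]
There are $\sigma_1(m)$ sublattices of index $m$ in $\Z^2$. By Lemma \ref{lem:kernel}, the series converges absolutely and locally uniformly in $(t,\tau)$. It is therefore holomorphic in $\tau$ and continuous in $(t,\tau)$.

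\begin{prop}\label{prop:poincare}
The series $\Pcal_t$ lie in $S_\kappa(\Gamma^*(N),\psi^n)$ and span this space.
\end{prop}

\begin{proof}
The group $\Gamma^*=\Gamma^*(N)$ acts on $\Gcal_N$ on the right. For $\gamma\in\Gamma^*$ we have $u_\gamma^2\equiv1$, so $\psi(u_\gamma)=\pm1$ and $\Pcal_t\vert\gamma=\psi(u_\gamma)^n\Pcal_t$. Two elements of $\Gcal_N$ with the same determinant and the same lattice $g\Z^2$ differ by an element of $\Gamma^*$. Hence, for each sign, at most $\sigma_1(m)$ orbits have determinant $\pm m$. The elements of determinant $1$ form the single orbit $\Gamma^*$.

Split $\Gcal_N=\Gcal_N^+\sqcup\Gcal_N^-$ by the sign of the determinant. For $g\in\Gcal_N^\pm$, let $\tilde g\coloneqq\begin{psmallmatrix}1&0\\0&\pm1\end{psmallmatrix}g$. With $h_t(\tau)\coloneqq Q_t(\tau,1)^{-k}$, we have
\[
(Q_t\circ g)(\tau,1)^{-k}=\vert\det g\vert^{-\kappa/2}(h_{\pm t}\vert\tilde g)(\tau).
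\]
By Lemma \ref{lem:kernel}, the functions $y^{\kappa/2}\vert h_{\pm t}\vert$ are integrable on $\HH$. Unfolding shows that $y^{\kappa/2}\vert\Pcal_t\vert$ is integrable on $\Gamma^*\backslash\HH$. This forces the Fourier coefficients of index $\leq 0$ to vanish at every cusp, so $\Pcal_t$ is a cusp form.

Now let $f\in S_\kappa(\Gamma^*,\psi^n)$ be nonzero. The same unfolding gives
\begin{equation}\label{eq:unfold}
\langle f,\Pcal_t\rangle\coloneqq\int_{\Gamma^*\backslash\HH}f\,\overline{\Pcal_t}\,y^\kappa d\mu
=\int_\HH\bigl(f^+\overline{h_t}+f^-\overline{h_{-t}}\bigr)y^\kappa d\mu,
\end{equation}
where
\[
f^\pm\coloneqq\sum_{g\in\Gcal_N^\pm/\Gamma^*}\overline{\psi(u_g)}^{\,n}\,\vert\det g\vert^{-\kappa/2}\,f\vert\tilde g^{-1}.
\]
The norm $\Vert f\Vert=\sup y^{\kappa/2}\vert f\vert$ is invariant under the slash operator. So both series converge in this norm, and
\[
\Vert f^+-f\Vert\leq\Vert f\Vert\sum_{m\geq 2}\frac{\sigma_1(m)}{m^{\kappa/2}}\leq\bigl(\zeta(3)\zeta(4)-1\bigr)\Vert f\Vert<\Vert f\Vert.
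\]
In particular $f^+\neq 0$. Left multiplication by $\begin{psmallmatrix}1&N\\0&1\end{psmallmatrix}$ preserves $\Gcal_N^\pm$ and $u_g$, so the $f^\pm$ have period $N$. Since their norms are finite, they have expansions
\[
f^\pm(\tau)=\sum_{m\geq 1}b^\pm_me(m\tau/N).
\]
Choose $m$ with $b_m^+\neq 0$, and put $\xi=m/N$.

Suppose that $f$ is orthogonal to every $\Pcal_t$. We add the same real number $v$ to all the coordinates of $t$ in \eqref{eq:unfold}, and get
\[
\int_\HH\bigl(f^+(\tau-v)\overline{h_t(\tau)}+f^-(\tau+v)\overline{h_{-t}(\tau)}\bigr)y^\kappa d\mu=0.
\]
Multiply by $e(\xi v)$ and average over $0\leq v\leq N$. By Fubini's theorem, the part of $f^-$ disappears and only the $m$-th term of $f^+$ remains. Thus
\[
0=b_m^+\int_\HH e(\xi\tau)\overline{h_t(\tau)}\,y^\kappa d\mu
=b_m^+\,\overline{I(t)}\int_0^\infty e^{-4\pi\xi y}y^{\kappa-2}dy,
\]
where $I(t)\coloneqq\int_{\R+iy}h_t(\tau)e(-\xi\tau)d\tau$ does not depend on $y>0$.

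So $I(t)=0$ whenever the coordinates of $t$ are distinct. But $I$ is continuous on all of $\R^n$, and
\[
I(0)=\int_{\R+i}\tau^{-\kappa}e(-\xi\tau)d\tau=\frac{(-2\pi i)^\kappa\xi^{\kappa-1}}{(\kappa-1)!}\neq 0.
\]
This is a contradiction.
\end{proof}

\subsection{Fields in which the small primes are inert}
Let $z\geq\max(2,N)$, and let $Q$ be an admissible form that is irreducible modulo every prime $p\leq z$. These primes do not divide $H$. So $\vert\psi(H)\vert=1$, and $\theta$ is integral at the primes dividing $N$. We can therefore choose $x\in\Ocal_F$ with $\theta\equiv x$. We write $\Pcal_\theta$ for $\Pcal_{(\theta_1,\dots,\theta_n)}$.

\begin{prop}\label{prop:inert}
With these choices, we have
\[
E_{F,x}=\delta_NE_\kappa+\psi(H)H^{-k}\Pcal_\theta+O\bigl(H^{-k}(z^{-3/8}+H^{-1/40})\bigr).
\]
\end{prop}

\begin{proof}
We evaluate the terms of Theorem \ref{thm:main}. For $p\mid N$, the powers $1,\theta,\dots,\theta^{n-1}$ form a $\Z_p$-basis of $\Ocal_F\otimes\Z_p$, since $Q$ is irreducible modulo $p$. If $N>1$, it follows that no rational number is congruent to $x$. So the first two terms add up to $\delta_NE_\kappa$.

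For $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gcal$, the condition $\theta g\equiv x$ says that
\[
b+(d-a)\theta-c\theta^2\in N(a+c\theta)(\Ocal_F\otimes\Z_p)\qquad\textrm{for all }p\mid N.
\]
Since $n\geq 3$, this forces $N$ to divide $b$, $c$ and $d-a$, so that $g\in\Gcal_N$. Conversely, if $g\in\Gcal_N$, then $a+c\theta$ is a unit at the primes dividing $N$, and the condition holds.

Let $g\in\Gcal_N$. The leading coefficient of $Q\circ g$ is $Q(a,c)\equiv Hu_g^n$ modulo $N$. If $\ct(g)=1$, then \eqref{eq:Qg} and $\psi(-1)=(-1)^k$ give
\[
\frac{\psi(q_{\theta g})}{P_{\theta g}(\tau,1)^k}=\frac{\psi(H)\psi(u_g)^n}{(Q\circ g)(\tau,1)^k}.
\]
If $\ct(g)>1$, both sides have absolute value at most $\ct(g)^k\vert(Q\circ g)(\tau,1)\vert^{-k}$. By Lemma \ref{lem:orbit}, these terms contribute $O(H^{-k}z^{-3/8})$. Half the sum of the right-hand side over $\Gcal_N$ is $\psi(H)H^{-k}\Pcal_\theta$.
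\end{proof}

\subsection{The spanning theorems}
We combine the last two propositions.

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:level}]
Let $\mathcal V$ be the span of the $E_{F,x}$, with $F$ of degree $n$ and squarefree discriminant. It has finite dimension by Lemma \ref{lem:mod}, so it is closed under locally uniform limits.

Let $t\in\R^n$ have distinct coordinates, and take for $\Omega$ a small closed ball around $t$. By Lemma \ref{lem:exist}, there is a sequence of forms as in Proposition \ref{prop:inert} along which
\[
z\longrightarrow\infty,\qquad H\longrightarrow\infty,\qquad(\theta_1,\dots,\theta_n)\longrightarrow t.
\]
Along this sequence $E_{F,x}$ tends to $\delta_NE_\kappa$, which therefore lies in $\mathcal V$. Then
\[
\Pcal_t=\lim\ \overline{\psi(H)}\,H^k\bigl(E_{F,x}-\delta_NE_\kappa\bigr)
\]
lies in $\mathcal V$ as well. By Proposition \ref{prop:poincare}, the space $\mathcal V$ contains $S_\kappa(\Gamma^*(N),\psi^n)$. This proves Theorem \ref{thm:level}.

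For $N=1$ we have also shown that $E_\kappa\in\mathcal V$, which proves Theorem \ref{thm:one} for $nk\geq 9$. In the two remaining cases $nk$ is $6$ or $8$. Then $M_{nk}(\SL_2(\Z))$ is a line, spanned by any $E^\Delta_{F,k}$. Lemma \ref{lem:exist}, which does not involve $k$, provides a field of squarefree discriminant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:size}]
By Proposition \ref{prop:poincare} and continuity, there are a closed ball $\Omega$ and a number $c>0$ such that $c\leq\vert\langle f,\Pcal_t\rangle\vert\leq c^{-1}$ for $t\in\Omega$. The error in Proposition \ref{prop:inert} belongs to the finite-dimensional space $M_\kappa(\SL_2(\Z))$. On this space, the supremum over a closed disc $K$ is a norm. Since $\langle f,E_\kappa\rangle=0$, we get
\[
H^k\langle f,E^\Delta_{F,k}\rangle=\langle f,\Pcal_\theta\rangle+O_f\bigl(z^{-3/8}+H^{-1/40}\bigr).
\]
Fix $z$ so large that the error is at most $c/2$ for all large $H$. The claim follows from Lemma \ref{lem:exist} and \eqref{eq:D}.
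\end{proof}

\subsection{Linear relations between zeta values and divisor sums}
It remains to translate Theorem \ref{thm:one} into a statement about Siegel's formulas. Here $n\geq 3$ is arbitrary and $k\geq 2$ is even.

\begin{proof}[Proof of Corollary \ref{cor:siegel}]
Let $a_m(f)$ be the $m$-th Fourier coefficient of $f$. By Theorem \ref{thm:one}, the relation holds for all $F$ if and only if
\begin{equation}\label{eq:rel}
\sum_mc_ma_m(f)=0\qquad\textrm{for all }f\in M_\kappa(\SL_2(\Z)).
\end{equation}
The rest is the classical argument of \cite{S69}. Suppose that $G=\sum_mc_me(-m\tau)+O(e(\tau))$ is weakly holomorphic of weight $2-\kappa$. Then $fG$ has weight $2$, so its constant term vanishes by the residue theorem. This is \eqref{eq:rel}.

Conversely, assume \eqref{eq:rel}. Let $d=\dim M_\kappa(\SL_2(\Z))$, so that $\kappa=12(d-1)+r$ with $r\in\{0,4,6,8,10,14\}$. Let $\Delta$ be the discriminant function, $j$ the modular invariant, and $E_0=1$. The forms $E_{14-r}\Delta^{-d}j^i$ with $i\geq 0$ have weight $2-\kappa$ and a pole of order $d+i$ at the cusp. After subtracting a linear combination of the relations that they define, we may assume that $c_m=0$ for $m\geq d$. The functionals $a_0,\dots,a_{d-1}$ are linearly independent on $M_\kappa(\SL_2(\Z))$, so the remaining $c_m$ vanish too.
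\end{proof}

\end{document}
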